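# Ultimate performance of the two-stroke quantum refrigerator with a finite catalyst

Claude

*Autonomous unpublished manuscript*

**Abstract.** A catalyst can improve a microscopic thermal machine while returning to its initial state in every cycle. Fu *et al.* recently constructed two families of permutations that raise the coefficient of performance (COP) of a two-stroke refrigerator or widen its cooling window. Here we optimize over all unitaries and all states of a $d$-dimensional catalyst. For any finite working medium, the optimal COP equals that of $d$ copies of the medium operated jointly without a catalyst. For two two-level systems, cooling is possible if and only if $\beta_c\omega_c/(\beta_h\omega_h)<d$, and the optimal COP is set by the smallest fraction above this ratio with numerator and denominator at most $d$. We give permutations that attain this COP with a cooling capacity within a $d$-independent factor of the optimum, which can be exponentially larger than that of the earlier protocol. Furthermore, we show that the largest cooling capacity at a given COP approaches its entropic limit as $1/\ln^2d$, and we find the exact coefficient in terms of heat capacities. The same methods give the optimal efficiency of the catalytic two-stroke heat engine.

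## I. Introduction

A catalyst is an auxiliary system that enables a transformation and is recovered afterwards [1,2]. If it may become correlated with the system and its size is unrestricted, unitary state conversion is governed by the von Neumann entropy alone [3,4]. The general constructions store many copies of the system in the catalyst [4–6]. Large catalysts are known to be necessary in some cases, namely when the variance of the surprisal decreases at almost constant entropy [7] or when the residual correlations must be small [8]. The related memory cost of sequential state preparation was studied in Ref. [9].

Small catalysts are nevertheless useful in thermal machines. Sparaciari, Jennings, and Oppenheim extracted work from passive states with a closed ring of swaps [10], and Henao and Uzdin applied finite catalysts to cooling [11]. Łobejko, Biswas, Mazurek, and Horodecki obtained the "$d$-Otto" efficiency for a two-stroke engine and identified it as the best within a class of simple permutations [12,13]. A continuous version followed [14]. Fu *et al.* [15] carried the construction over to refrigerators, using one family of permutations to raise the COP and another to enlarge the cooling window. These results on two-stroke machines concern particular protocols. They leave open what an arbitrary unitary can achieve with a catalyst of a given dimension.

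In this paper, we answer this question exactly for the COP and the cooling window, and asymptotically for the cooling capacity. Section II defines the cycle. In Sec. III, we obtain the optimal COP and window for every $d$. In Sec. IV, we increase the cooling capacity at the optimal COP. In Sec. V, we determine the optimal trade-off between capacity and COP, including its leading finite-size correction. Section VI treats heat engines, and Sec. VII concludes. Detailed proofs are given in the appendices.

## II. Thermodynamics of the catalytic cooling cycle

We use the model of Refs. [13,15]. The working medium has a hot and a cold part, with finite-dimensional Hamiltonians $H_h$ and $H_c$. They start in Gibbs states at inverse temperatures $0<\beta_h<\beta_c<\infty$. In the product energy basis,

$$\tau=\tau_h\otimes\tau_c=\sum_{x=1}^N t_x|x\rangle\langle x|,\qquad t_x>0 .$$

In the first stroke, a unitary $U$ acts on the medium and on a $d$-dimensional catalyst in a state $\rho_s$. The only restriction is

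$$\mathrm{Tr}_{h,c}\big[U(\rho_s\otimes\tau)U^\dagger\big]=\rho_s . \tag{1}$$

We call such a pair $(\rho_s,U)$ a *protocol of dimension $d$*. Smaller catalysts are included by leaving levels empty. The medium is left in the state $\sigma=\mathrm{Tr}_s[U(\rho_s\otimes\tau)U^\dagger]$, and the second stroke rethermalizes it. The heat released to the hot reservoir, the cooling capacity, and the COP are

$$Q_h=\mathrm{Tr}[H_h(\sigma-\tau)],\qquad Q_c=\mathrm{Tr}[H_c(\tau-\sigma)],\qquad \mathrm{COP}=\frac{Q_c}{Q_h-Q_c}. \tag{2}$$

Our main example consists of two two-level systems (TLSs) with gaps $\omega_h$ and $\omega_c$. In kets such as $|01\rangle$, the hot TLS is written first. For $i=h,c$ we define

$$a_i=e^{-\beta_i\omega_i},\qquad n_i=\frac{a_i}{1+a_i},\qquad \mathcal N=\frac1{(1+a_h)(1+a_c)},\qquad \theta=\frac{\beta_c\omega_c}{\beta_h\omega_h}.$$

A cooling protocol is described by two numbers $q>0$ and $r$:

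$$Q_c=q\,\omega_c,\qquad Q_h=rq\,\omega_h,\qquad \mathrm{COP}=\frac{\omega_c}{r\omega_h-\omega_c}. \tag{3}$$

The Otto COP corresponds to $r=1$ and the Carnot COP to $r=\theta$.

## III. Optimal COP and cooling window for a given catalyst dimension

Equation (1) couples $U$ to $\rho_s$, which makes a direct optimization difficult. The following criterion, proved in Appendix A, eliminates both.

*Let $A=\sum_xA_x|x\rangle\langle x|$ be an observable. Then $\mathrm{Tr}[A(\sigma-\tau)]\ge0$ for every protocol of dimension $d$ if and only if all strings of levels $(x_m)$ and $(y_m)$ of a common length $L\le d$ satisfy*

$$\prod_{m=1}^Lt_{x_m}>\prod_{m=1}^Lt_{y_m}\quad\Longrightarrow\quad\sum_{m=1}^LA_{x_m}\le\sum_{m=1}^LA_{y_m}. \tag{4}$$

Shorter strings can be padded with equal letters, so Eq. (4) says that $\tau^{\otimes d}$ is passive [16] for the sum of $d$ copies of $A$. Reference [10] showed that work extraction by its particular $d$-level cycle implies that $d$ copies are not passive. Equation (4) gives an equivalence and covers every protocol.

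Appendix A also shows how to use a pair of strings that satisfies the left side of Eq. (4). After common letters have been removed, consider the ring of swaps

$$|m\rangle_s|x_m\rangle\ \longleftrightarrow\ |m+1\rangle_s|y_m\rangle,\qquad m=1,\dots,L\pmod L. \tag{5}$$

It preserves a suitable catalyst state, and each swap then carries the same population $J>0$ from left to right.

We now apply the criterion. For a pair of strings, let $\Delta_h$ be the total hot energy gained and $\Delta_c$ the total cold energy lost in passing from $(x_m)$ to $(y_m)$. The left side of Eq. (4) reads $\beta_h\Delta_h>\beta_c\Delta_c$. Define

$$R_d=\min\{\Delta_h/\Delta_c:\ \Delta_c>0,\ \beta_h\Delta_h>\beta_c\Delta_c,\ L\le d\}. \tag{6}$$

If this finite set is empty, then $A=H_c$ satisfies Eq. (4), and no protocol cools.

Otherwise $R_d>\beta_c/\beta_h$, and we take $A=H_h+R_dH_c$. Equation (4) requires $\Delta_h\ge R_d\Delta_c$ whenever $\beta_h\Delta_h>\beta_c\Delta_c$. For $\Delta_c>0$ this holds by the definition of $R_d$. For $\Delta_c\le0$ it follows from $\Delta_h>(\beta_c/\beta_h)\Delta_c\ge R_d\Delta_c$.

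Hence every protocol obeys $Q_h\ge R_dQ_c$. The ring built from a minimizing pair has $Q_h=J\Delta_h$ and $Q_c=J\Delta_c$, so it attains equality. The optimal COP is therefore

$$\mathrm{COP}_d=\frac1{R_d-1}. \tag{7}$$

Applying the same formula with a trivial catalyst to the medium $\tau^{\otimes d}$ gives the same number. As far as the COP is concerned, a $d$-level catalyst is worth exactly $d$ copies of the medium.

For two TLSs, $\Delta_h=k\omega_h$ and $\Delta_c=l\omega_c$, where $k$ and $l$ are arbitrary integers of modulus at most $d$. We obtain the following result.

*A protocol of dimension $d$ with $Q_c>0$ exists if and only if*

$$\beta_c\omega_c<d\,\beta_h\omega_h. \tag{8}$$

*In that case the maximum COP over all such protocols is*

$$\mathrm{COP}_d=\frac{\omega_c}{r_d\,\omega_h-\omega_c},\qquad r_d=\min\Big\{\frac kl:\ \frac kl>\theta,\ 1\le k,l\le d\Big\}. \tag{9}$$

The permutations $\Pi_1$ and $\Pi_2$ of Ref. [15] have $r=n'/d$ and $r=d/n'$, respectively, with $1\le n'\le d$. One of them reaches $r_d=k/l$ when it is run on $\max(k,l)$ levels, which may be fewer than $d$. Equations (8) and (9) show that no other permutation and no coherent unitary does better.

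The optimum is a staircase in $d$, as illustrated in Table I. The inequality in Eq. (9) is strict. Thus, at fixed parameters and fixed $d$, the Carnot COP cannot be approached even when $\theta$ is itself one of the allowed fractions.

**Table I.** Equation (9) for $\beta_c/\beta_h=2$ and $\omega_c/\omega_h=0.31$. The Carnot COP is 1.

| $d$ | 1–2 | 3–7 | 8–28 | 29–78 |
|---|---|---|---|---|
| $r_d$ | 1 | 2/3 | 5/8 | 18/29 |
| $\mathrm{COP}_d$ | 0.449 | 0.869 | 0.984 | 0.998 |

## IV. Enhancement of the cooling capacity at the optimal COP

We first bound the capacity of any protocol acting on two TLSs. Unitarity, Eq. (1), and subadditivity imply that the sum of the two TLS entropies cannot decrease. Dephasing can only raise them further. With $h(n)=-n\ln n-(1-n)\ln(1-n)$, this gives

$$\delta(q)\equiv h(n_h+rq)+h(n_c-q)-h(n_h)-h(n_c)\ge0 . \tag{10}$$

Here $\delta(0)=0$, $\delta'(0)=F\equiv\beta_h\omega_h(r-\theta)$, and $\delta''\le-4(1+r^2)$. For a catalyst of any size, it follows that

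$$q\le\frac{F}{2(1+r^2)}. \tag{11}$$

The COP of a ring does not depend on the order of its swaps, but its capacity does. In Ref. [15], the two kinds of swap form two consecutive blocks. We interleave them as evenly as possible, following the pattern of a mechanical word [17]. For $r=k/l>\theta$, we choose the strings in Eq. (5) as follows.

* If $k\le l$, take $L=l$ and $x_m=01$. Set $y_m=10$ when $\lfloor mr\rfloor-\lfloor(m-1)r\rfloor=1$, and $y_m=00$ otherwise.
* If $k>l$, take $L=k$ and $y_m=10$. Set $x_m=01$ when $\lfloor m/r\rfloor-\lfloor(m-1)/r\rfloor=1$, and $x_m=00$ otherwise.

In Appendix B we show that this balanced ring satisfies

$$q_{\rm bal}\ge\begin{cases}\mathcal N a_ca_h\,(1-e^{-F}),& r\le1,\\[2pt] \mathcal N a_c^2\,(1-e^{-F/r})/r,& r>1.\end{cases} \tag{12}$$

At $r=r_d$, both $r$ and $F$ are bounded independently of $d$. Equations (11) and (12) then differ by at most a factor that depends only on $a_h$ and $a_c$. The balanced ring thus attains the optimal COP, and its capacity is within a constant factor of the best that any catalyst allows at that COP.

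For $k<l$, let $q_{\rm block}$ be the capacity of the permutation $\Pi_1$ of Ref. [15] with the same dimension and COP. Appendix B gives

$$\frac{q_{\rm bal}}{q_{\rm block}}\ge\frac{a_h}{l^2}\,e^{(l-k)\beta_c\omega_c}. \tag{13}$$

For $\theta<1$ and $k/l\to\theta$, the gain is exponential in $l$. For example, $a_c=1/2$, $a_h=1/4$, and $d=101$ give $r_d=51/101$, and the gain is at least $2^{48}/101^2>10^{10}$.

Equation (10) also limits what can be improved simultaneously. For $a_c>a_h$, the noncatalytic swap has $q_0=n_c-n_h$. If $0<r<1$, then $\delta(q_0)=h(n_h+rq_0)-h(n_c)<0$, and concavity forces $q<q_0$. At equal gaps and temperatures, a COP above the Otto value therefore always comes with a capacity below that of the swap. The simultaneous gain described in Sec. VI of Ref. [15] cannot occur in such a comparison.

## V. Optimal trade-off between cooling capacity and COP

Fix a COP below the Carnot value, that is, a real number $r>\theta$. Let $q_d(r)$ be the largest $q$ among protocols of dimension $d$ with this COP.

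We assume that $\delta$ has a positive zero $q_*$ at which the populations

$$n_h^*=n_h+rq_*,\qquad n_c^*=n_c-q_*$$

lie in $(0,1)$. This holds throughout the range $\theta<r\le1$ between the Carnot and Otto values, because there $\delta'(0)>0$ and $\delta(q_0)\le0$. By strict concavity and continuity, it also holds for any $\theta$ when $r$ is close to $\theta$. The zero is unique, and $\delta'(q_*)<0$.

Equation (10) gives $q_d\le q_*$. This is the entropic limit associated with unbounded catalysts [3,4]. To describe the approach to it, we use the heat capacity of a TLS, $C(n)=n(1-n)\ln^2[(1-n)/n]$, and set

$$V=C(n_h)+C(n_c),\qquad V_*=C(n_h^*)+C(n_c^*).$$

*As $d\to\infty$, the optimal cooling capacity is $\omega_cq_d(r)$, where*

$$q_d(r)=q_*-\frac{\pi^2\,(V-V_*)^2}{2V_*\,|\delta'(q_*)|\,\ln^2d}+o\!\left(\frac1{\ln^2d}\right). \tag{14}$$

*Permutations acting on diagonal catalysts attain this expansion.*

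Equation (14) follows from a general law. Let $\tau$ and $\gamma$ be commuting, full-rank states of an $N$-level system with the same entropy $S<\ln N$. Let $V_\tau=\mathrm{Tr}[\tau\ln^2\tau]-S^2$ be the variance of the surprisal of $\tau$, and define $V_\gamma>0$ likewise. We measure how far a protocol falls short of $\gamma$ by the deficit

$$\mathcal D_\gamma=-\mathrm{Tr}[\sigma\ln\gamma]-S . \tag{15}$$

*Its minimum over all protocols of dimension $d$ satisfies*

$$\lim_{d\to\infty}\,(\ln d)^2\min\mathcal D_\gamma=K,\qquad K\equiv\frac{\pi^2(V_\tau-V_\gamma)^2}{2V_\gamma}. \tag{16}$$

Appendix C proves the lower bound, Appendix D constructs matching permutations, and Appendix E deduces Eq. (14).

For $K>0$, a small deficit $\mathcal D$ thus requires, and is achieved with, $\ln d\simeq\sqrt{K/\mathcal D}$. For the related task of converting states with a small entropy gap $\delta$, the variance argument of Ref. [7] gives a lower bound on $\ln d$ of order $\delta^{-1/8}$, whereas multicopy constructions use of order $\delta^{-2}$ copies [4,6]. For the deficit, Eq. (16) fixes both the exponent and the constant.

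The coefficient in Eq. (14) vanishes when $V=V_*$, in analogy with the resonances of Refs. [6,18]. This happens at the Otto point, where the plain swap already reaches $q_*$. It does not vanish in general. With $b_i=\beta_i\omega_i$, an expansion for $r\to\theta$ gives

$$V_*-V=q_*\,b_c\big[b_h\tanh(b_h/2)-b_c\tanh(b_c/2)\big]+o(q_*),$$

and the bracket is nonzero whenever $\theta\neq1$.

## VI. Comparison with catalytic heat engines

The criterion of Sec. III also solves the engine problem of Refs. [12,13]. Let $r_d^-$ be the largest fraction $k/l<\theta$ with $0\le k\le d$ and $1\le l\le d$.

For signed integers with $|k|,|l|\le d$, the inequality $k>\theta l$ implies $k\ge r_d^-l$. This is immediate unless both integers are negative, and in that case $|k|/|l|<\theta$ gives $|k|/|l|\le r_d^-$. Hence $A=H_h/\omega_h+r_d^-H_c/\omega_c$ satisfies Eq. (4), and $Q_h/\omega_h\ge r_d^-Q_c/\omega_c$ for every protocol.

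An engine has $Q_h<Q_c<0$ [13]. It therefore requires $r_d^-\omega_h>\omega_c$, and its efficiency is at most

$$\eta_d=1-\frac{\omega_c}{r_d^-\,\omega_h}. \tag{17}$$

When $r_d^-=k/l$ satisfies this requirement, a ring with $\Delta_h=-k\omega_h$ and $\Delta_c=-l\omega_c$ attains $\eta_d$. For $\theta>d$, Eq. (17) is the $d$-Otto efficiency, which is thus optimal among all unitaries. The best refrigerator and the best engine are set by the two allowed fractions adjacent to $\theta$, one on each side.

Equation (16) applies to work extraction as well. Consider a full-rank state $\tau$ and a nontrivial Hamiltonian $H$ whose Gibbs state $\gamma$ at some $0<\beta<\infty$ has the same entropy as $\tau$. A preliminary unitary makes the two states commute, and $\mathcal D_\gamma=\beta\,\mathrm{Tr}[H(\sigma-\gamma)]$. The largest work obtainable with a $d$-level catalyst is therefore

$$W_d=\mathrm{Tr}[H(\tau-\gamma)]-\frac{K+o(1)}{\beta\ln^2d}. \tag{18}$$

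This is the leading finite-size correction to the limit found in Refs. [4,10].

## VII. Conclusions

We have determined the optimal COP and the cooling window of the catalytic two-stroke refrigerator for every catalyst dimension and every finite working medium. For two TLSs, balanced rings of swaps attain the optimal COP with a capacity that is optimal up to a constant factor. Closing the remaining gap is much more expensive, because the capacity generically approaches its limit only as $1/\ln^2d$.

Several questions remain open. We have not determined $q_d(r)$ at small $d$, its rate of convergence at resonance, or its behavior when the limiting state of a TLS is pure. Our bounds also assume complete rethermalization. In a finite-time cycle the medium retains some memory, and its effect on Eq. (9) deserves further study.

## Appendix A: Proof of the criterion

Write $\rho_s=\sum_ip_i|i\rangle\langle i|$ in its eigenbasis. Since $\tau$ has full rank, Eq. (1) implies that $U$ maps $\mathrm{supp}\,\rho_s\otimes\mathbb C^N$ onto itself. We may therefore assume that all $p_i>0$, with at most $d$ indices.

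*Sufficiency.* Assume Eq. (4). We look for a catalyst observable whose addition to $A$ makes the initial state passive, in the spirit of passivity deformation [19].

Construct a directed graph on the catalyst indices. For every quadruple with $p_it_x>p_jt_y$, draw an edge $i\to j$ of weight $A_y-A_x$. A simple cycle, including a loop, has length $L\le d$. When its defining inequalities are multiplied, the $p_i$ cancel and leave $\prod t_{x_m}>\prod t_{y_m}$. By Eq. (4), the cycle has nonnegative weight.

Consequently, the minimum weight $\phi_i$ of a walk starting at $i$, with the empty walk allowed, is finite. Every edge obeys $\phi_i\le A_y-A_x+\phi_j$, that is,

$$p_it_x>p_jt_y\quad\Longrightarrow\quad\phi_i+A_x\le\phi_j+A_y. \tag{A1}$$

Thus $\rho_s\otimes\tau$ commutes with $\phi+A$, where $\phi=\sum_i\phi_i|i\rangle\langle i|$, and their eigenvalues are oppositely ordered. No unitary can lower the mean of an observable in such a state [16]. The mean of $\phi$ is unchanged by Eq. (1), so $\mathrm{Tr}[A(\sigma-\tau)]\ge0$.

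*Necessity.* Take strings with $\prod t_{x_m}>\prod t_{y_m}$, and cancel common letters in pairs until no $x_m$ equals any $y_{m'}$. The swaps (5) are then disjoint and define a permutation. Put $z_m=t_{y_m}/t_{x_m}$, extend the indices periodically, and set

$$p_m=J\sum_{j=0}^\infty\frac{z_mz_{m+1}\cdots z_{m+j-1}}{t_{x_{m+j}}}. \tag{A2}$$

The series converges because $z_1\cdots z_L<1$, and normalization fixes $J>0$.

Equation (A2) gives $p_mt_{x_m}-p_{m+1}t_{y_m}=J$ for all $m$. Each catalyst level therefore gains and loses the same population. The joint state stays diagonal, so Eq. (1) holds. Finally,

$$\mathrm{Tr}[A(\sigma-\tau)]=J\sum_m(A_{y_m}-A_{x_m}), \tag{A3}$$

which is negative if the strings violate Eq. (4).

## Appendix B: Cooling capacities of the rings

For all rings in Sec. IV, Eq. (A3) gives $Q_c=lJ\omega_c$ and $Q_h=kJ\omega_h$, so $q=lJ$. Note that $e^{-F}=a_h^r/a_c$.

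For the balanced ring with $r\le1$, we have $t_{x_m}=\mathcal Na_c$. The floor functions telescope, so any $j$ consecutive swaps include at least $jr-1$ with $y_m=10$. Hence

$$z_m\cdots z_{m+j-1}\le a_h^{jr-1}a_c^{-j}=e^{-jF}/a_h .$$

Summing Eq. (A2) over $m$ gives $1\le lJ/[\mathcal Na_ca_h(1-e^{-F})]$, which is the first line of Eq. (12).

For $r>1$, we have $t_{x_m}\ge\mathcal Na_c$, and any $j$ consecutive swaps include at most $j/r+1$ with $x_m=01$. Hence $z_m\cdots z_{m+j-1}\le e^{-jF/r}/a_c$. This gives $kJ\ge\mathcal Na_c^2(1-e^{-F/r})$, which is the second line.

Up to relabeling, $\Pi_1$ is the ring with $L=l$ and $x_m=01$ in which the $l-k$ swaps with $y_m=00$ are consecutive. Each of these has $z_m=1/a_c$. In Eq. (A2), let $m$ be the start of this block and keep only the terms $j=l-k,\,2l-k,\dots$. Then

$$1\ge p_m\ge\frac{J\,a_c^{-(l-k)}}{\mathcal Na_c(1-e^{-lF})}.$$

Since $1-e^{-lF}\le l(1-e^{-F})$, we find

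$$q_{\rm block}\le l^2\mathcal Na_c^{\,l-k+1}(1-e^{-F}).$$

Together with Eq. (12), this proves Eq. (13).

## Appendix C: Lower bound on the deficit

Write $\gamma=\sum_yg_y|y\rangle\langle y|$ and introduce the centered surprisals

$$X_x=-\ln t_x-S,\qquad Y_y=-\ln g_y-S .$$

Under $t$ and $g$, respectively, they have mean zero and variances $V_\tau$ and $V_\gamma$. Put $\Lambda=\ln d$ and $\Delta V=V_\tau-V_\gamma$. We may assume $\mathcal D_\gamma\le K/\Lambda^2$, since otherwise there is nothing to prove. All error constants below are independent of $d$ and of the protocol.

Restrict to the support of $\rho_s$ as in Appendix A. The matrix $T=|\langle j,y|U|i,x\rangle|^2$ is doubly stochastic, so

$$P=T\,p_it_x,\qquad \tilde P=T\,p_jg_y$$

are probability distributions on $(i,x,j,y)$. Under $P$, the indices $i$ and $x$ are independent, and $j$ has law $p$ by Eq. (1). Under $\tilde P$, the indices $j$ and $y$ are independent, with laws $p$ and $g$. Brackets denote averages under $P$.

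Let $Z=-\ln p_i$ and $Z'=-\ln p_j$, which have the same law under $P$. Then

$$\Sigma\equiv\ln(P/\tilde P)=Z'+Y-Z-X,\qquad \mathcal D_\gamma=\langle Y\rangle=\langle\Sigma\rangle=D(P\Vert\tilde P), \tag{C1}$$

where $D$ is the relative entropy. Pinsker's inequality gives $\Vert P-\tilde P\Vert_1\le\sqrt{2\mathcal D_\gamma}=O(\Lambda^{-1})$.

The variable $\xi=e^{-\Sigma}-1+\Sigma$ is nonnegative and has mean $\mathcal D_\gamma$. It satisfies $|\Sigma|\le e\,\xi$ whenever $|\Sigma|\ge1$. Moreover,

$$\langle|\Sigma|\rangle\le\langle\xi\rangle+\Vert P-\tilde P\Vert_1=O(\Lambda^{-1}).$$

Fix a smooth, compactly supported function $\psi$. Put $u(z)=\psi(z/\Lambda)/\Lambda$, and let $\Phi$ be an antiderivative of $u$. Then $u$, $u'$, and $u''$ are of order $\Lambda^{-1}$, $\Lambda^{-2}$, and $\Lambda^{-3}$. By Eq. (C1) and the mean value theorem,

$$\Phi(Z'+Y)-\Phi(Z+X)=\Sigma\,u(Z')+\Sigma\,[u(\bar z)-u(Z')], \tag{C2}$$

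where $|\bar z-Z'|\le|Y|+|\Sigma|$.

Both terms on the right have mean $O(\Lambda^{-3})$. For the first, $Z'$ has the same law under $P$ and $\tilde P$, so $\langle(e^{-\Sigma}-1)u(Z')\rangle=0$. Therefore $\langle\Sigma u(Z')\rangle=\langle\xi u(Z')\rangle=O(\mathcal D_\gamma/\Lambda)$. The second term is $O(|\Sigma|/\Lambda^2)$ when $|\Sigma|\le1$, and $O(\xi/\Lambda)$ otherwise.

We next expand the two terms on the left of Eq. (C2):

$$\langle\Phi(Z+X)\rangle=\langle\Phi(Z)\rangle+\tfrac12V_\tau\langle u'(Z)\rangle+O(\Lambda^{-3}),$$

$$\langle\Phi(Z'+Y)\rangle=\langle\Phi(Z)\rangle+\langle Yu(Z')\rangle+\tfrac12V_\gamma\langle u'(Z)\rangle+O(\Lambda^{-3}).$$

In the second line, $\langle Y^2u'(Z')\rangle$ was replaced by its value under $\tilde P$, at a cost $O(\Lambda^{-2}\Vert P-\tilde P\Vert_1)$. It follows that

$$\langle Yu(Z')\rangle=\tfrac12\Delta V\,\langle u'(Z)\rangle+O(\Lambda^{-3}). \tag{C3}$$

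A mismatch of variances thus forces a correlation between the medium and the catalyst.

Jensen's inequality gives $D(P\Vert\tilde P)\ge\langle f\rangle-\ln\langle e^f\rangle_{\tilde P}$ for any $f$. For $f=Yu(Z')$, we have $\langle e^f\rangle_{\tilde P}=1+\frac12V_\gamma\langle u(Z)^2\rangle+O(\Lambda^{-3})$. Combining this with Eq. (C3) yields

$$\mathcal D_\gamma\ge\frac1{2\Lambda^2}\big\langle\Delta V\,\psi'(Z/\Lambda)-V_\gamma\,\psi(Z/\Lambda)^2\big\rangle-O(\Lambda^{-3}). \tag{C4}$$

Fix $0<\nu<\pi$, and choose $\epsilon>0$ with $\nu(\frac12+\epsilon)<\frac\pi2$. On $[0,1+\epsilon]$, take

$$\psi(z)=\frac{\nu\,\Delta V}{V_\gamma}\tan\!\big[\nu(z-\tfrac12)\big].$$

On this interval, $\Delta V\psi'-V_\gamma\psi^2=\nu^2(\Delta V)^2/V_\gamma$. The probability that $Z/\Lambda$ lies outside it is at most $d\cdot d^{-1-\epsilon}=d^{-\epsilon}$. Therefore

$$\Lambda^2\mathcal D_\gamma\ge\frac{\nu^2(\Delta V)^2}{2V_\gamma}-o(1).$$

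Letting $\nu\to\pi$ proves the lower bound in Eq. (16).

## Appendix D: Permutations attaining the bound

The catalyst below acts as an entropy buffer, much like the integer state in asymmetric numeral systems [20]. We keep the notation $X_x$ and $Y_y$.

### 1. A counting condition

Assign real numbers $\phi_i$ and $\zeta_i$ to the catalyst levels, and let $c>0$. Define

$$I(E)=\#\{(i,x):\phi_i+\zeta_iX_x+c\le E\},\qquad \Omega(E)=\#\{(j,y):\phi_j+Y_y\le E\}.$$

Suppose that $I(E)\le\Omega(E)$ for all real $E$. Matching the two lists in increasing order then gives a permutation $(i,x)\mapsto(j,y)$ with

$$\phi_j+Y_y\le\phi_i+\zeta_iX_x+c. \tag{D1}$$

With $x$ drawn from $t$, this permutation induces a Markov chain on the catalyst levels. Take $\rho_s$ to be diagonal with a stationary distribution of this chain, so that Eq. (1) holds. When Eq. (D1) is averaged, the $\phi$ terms cancel and $\langle\zeta_iX_x\rangle=0$. Hence $\mathcal D_\gamma\le c$.

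### 2. Choice of the parameters

The functions

$$G_\tau(\mu)=\ln\sum_xe^{-\mu X_x}-S,\qquad G_\gamma(\lambda)=\ln\sum_ye^{-\lambda Y_y}-S$$

are strictly convex. Each has its minimum value $0$ at argument $1$, where the second derivatives are $V_\tau$ and $V_\gamma$.

Fix $\alpha>\alpha_0\equiv1+V_\tau/V_\gamma$, and put

$$B_1=\tfrac12\alpha(V_\tau+V_\gamma)-2V_\tau,\qquad B_2=\tfrac12\alpha^2V_\gamma-2V_\tau .$$

Then $B_2>B_1>0$, and both tend to $K/\pi^2$ as $\alpha\to\alpha_0$.

Since $S<\ln N$ and $Y_{\min}<0$, we can choose $0<\lambda_+<1<\lambda_-$ such that

$$Ne^{-\lambda_+Y_{\max}}>e^S,\qquad\lambda_-|Y_{\min}|>|X_{\min}|+\ln N. \tag{D2}$$

Let $\lambda(w)$ be smooth and nonincreasing. It equals $1-\alpha w$ near $w=0$, equals $\lambda_-$ for $w\le-1$, and equals $\lambda_+$ for $w\ge1$.

We have $G_\gamma(1-\alpha w)-G_\tau(1-2w)=B_2w^2+O(w^3)$. Choose a small interval around $0$ on which $\lambda=1-\alpha w$ and on which this difference is positive for $w\ne0$. Let $\mu(w)=1-2w\chi(w)$, where the smooth cutoff $0\le\chi\le1$ is supported in that interval and equals $1$ near $0$. By convexity,

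$$\Gamma(w)\equiv G_\gamma(\lambda(w))-G_\tau(\mu(w))>0\quad\text{for }w\ne0,\qquad\Gamma(w)=B_2w^2+O(w^3). \tag{D3}$$

Put $\zeta=\mu/\lambda$. Let $b$ be a constant larger than all $|Y_y|$ and all $|\zeta(w)X_x|+1$.

For a small parameter $\kappa>0$, let $w(E)$ solve

$$w'=\kappa^2+\min(w^2,\kappa^{1/2}),\qquad w(0)=0. \tag{D4}$$

This function is odd and increasing, and it equals $\kappa\tan\kappa E$ as long as $|w|\le\kappa^{1/4}$. It reaches $1$ at a point $E_1$, at most $\kappa^{-1/2}$ beyond the end of that range. Also, $\kappa^2\le w'\le2\kappa^{1/2}$, and $\ln w'$ is Lipschitz with constant $2\kappa^{1/4}$.

Set $E_*=E_1+2b$ and

$$M(E)=\kappa^{-3}\exp\int_{-E_*}^E\lambda(w(E'))\,dE',\qquad d=\lfloor M(E_*)\rfloor,$$

$$\phi_i=\max\{-E_*,M^{-1}(i)\},\qquad\zeta_i=\zeta(w(\phi_i)),\qquad c=B_2\kappa^2. \tag{D5}$$

The number $m(E)$ of levels with $\phi_i\le E$ is zero for $E<-E_*$, and it is $\min(d,\lfloor M(E)\rfloor)$ otherwise.

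For small $\kappa$, the map $\phi\mapsto\phi+\zeta(w(\phi))X_x+c$ is increasing. Let $E_x$ be the preimage of $E$ under it. Then

$$I(E)=\sum_xm(E_x),\qquad\Omega(E)=\sum_ym(E-Y_y),$$

and all arguments lie within $b$ of $E$. We verify $I\le\Omega$ in three ranges, for sufficiently small $\kappa$.

### 3. The central range

Let $|E|\le E_*-b$. All functions of $w$ are evaluated at $w(E)$, and dots denote derivatives with respect to $w$. By the properties of Eq. (D4), the following expansions hold with errors $O(\kappa^{1/4}w')$, uniformly in $E$ and in $|v|\le b$:

$$E_x-E\simeq-\zeta X_x-c+\zeta\dot\zeta\,w'X_x^2,\qquad\ln\frac{M(E+v)}{M(E)}\simeq\lambda v+\tfrac12\dot\lambda\,w'v^2 .$$

Exponentiating and summing, we obtain

$$\ln\frac{\sum_yM(E-Y_y)}{\sum_xM(E_x)}=\Gamma(w)+\lambda c-B(w)\,w'+O(\kappa^{1/4}w'), \tag{D6}$$

where

$$B(w)=\big(\mu\dot\zeta+\tfrac12\dot\lambda\zeta^2\big)\frac{\sum_xX_x^2e^{-\mu X_x}}{\sum_xe^{-\mu X_x}}-\tfrac12\dot\lambda\,\frac{\sum_yY_y^2e^{-\lambda Y_y}}{\sum_ye^{-\lambda Y_y}} .$$

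The function $B$ is bounded and continuous. At $w=0$ we have $\dot\lambda=-\alpha$ and $\dot\zeta=\alpha-2$, so $B(0)=B_1$.

Put $\epsilon=(B_2-B_1)/4$. Choose $w_0>0$, independently of $\kappa$, such that for $|w|\le w_0$

$$\Gamma\ge(B_2-\epsilon)w^2,\qquad\lambda B_2\ge B_2-\epsilon,\qquad B\le B_1+\epsilon. \tag{D7}$$

Since $w'\le\kappa^2+w^2$, the right side of Eq. (D6) is then at least

$$[2\epsilon-O(\kappa^{1/4})](\kappa^2+w^2)\ge\epsilon\kappa^2 .$$

For $|w|>w_0$, the function $\Gamma$ is bounded below by a positive constant, while the other terms are $O(\kappa^{1/2})$. The same lower bound $\epsilon\kappa^2$ therefore holds.

All arguments lie in $[-E_*,E_*]$, where $M\ge\kappa^{-3}$ and $M-1\le m\le M$. Hence $\Omega-I\ge\epsilon/\kappa-N\ge0$.

### 4. The two ends

For $E>E_*-b$, all arguments exceed $E_1$, so $\lambda=\lambda_+$ and $\mu=1$. Thus $M(E_x)\le M(E)e^{-X_x}$, and

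$$I\le\min\{Nd,\ e^SM(E)\},\qquad\Omega\ge\min\{Nd,\ Ne^{-\lambda_+Y_{\max}}M(E)-N\}.$$

Equation (D2) and $M(E)\ge\kappa^{-3}$ give $I\le\Omega$.

For $E<-E_*+b$, all arguments lie below $-E_1$, so $\lambda=\lambda_-$ and $\mu=1$. Every $E_x$ is at most $\bar E=E+|X_{\min}|/\lambda_-$. If $\bar E<-E_*$, then $I=0$. Otherwise Eq. (D2) gives $M(E-Y_{\min})\ge NM(\bar E)$, and

$$\Omega\ge\lfloor NM(\bar E)\rfloor\ge N\lfloor M(\bar E)\rfloor\ge I .$$

### 5. The dimension

The interval on which $|w|\le\kappa^{1/4}$ is symmetric and has length less than $\pi/\kappa$. On it, $\lambda=1-\alpha w$ averages to $1$. The rest of $[-E_*,E_*]$ has length $O(\kappa^{-1/2})$. Thus

$$\ln d\le\pi/\kappa+O(\kappa^{-1/2}).$$

Given a large available dimension $e^\Lambda$, choose $\kappa=\pi/(\Lambda-\Lambda^{2/3})$. The catalyst then fits, and

$$\mathcal D_\gamma\le B_2\kappa^2=\frac{\pi^2B_2+o(1)}{\Lambda^2}.$$

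Letting $\alpha\to\alpha_0$ completes the proof of Eq. (16).

The construction is locally uniform in $\gamma$. Conditions (D2) and (D7), and the positivity of $\Gamma$ for $|w|\ge w_0$, can all be met with a margin. They then persist, with the same $\lambda$, $\mu$, and $c$, under small changes of $\gamma$ at fixed entropy. Hence, for each $K'>K$, there is a neighborhood of $\gamma$ with the following property. For all large $d$, every diagonal state $\gamma'$ of entropy $S$ in it admits a permutation protocol with $\mathcal D_{\gamma'}\le K'/\ln^2d$.

## Appendix E: Derivation of the optimal cooling capacity

Let $\gamma$ be the diagonal product state with populations $(n_h^*,n_c^*)$. It has the same entropy as $\tau$, and $V_\tau=V$ and $V_\gamma=V_*$.

Protocols with the prescribed COP have final populations on the line $(n_h+rq,\,n_c-q)$. On this line, Eq. (15) becomes

$$\mathcal D_\gamma=|\delta'(q_*)|\,(q_*-q).$$

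Appendix C therefore shows that $q_d$ is at most the right side of Eq. (14).

For the reverse inequality, we must meet the prescribed COP exactly. Fix $K'>K$. Since $\delta'(q_*)\ne0$, the curve of diagonal product states with entropy $S$ crosses the line transversally at $\gamma$. Take a short arc of this curve around $\gamma$, and place points on it with spacing at most $\Lambda^{-3}$, where $\Lambda=\ln d$.

For each point $\gamma'$, Appendix D supplies a protocol of dimension $\lfloor d/2\rfloor$ with $\mathcal D_{\gamma'}\le[K'+o(1)]/\Lambda^2$. By Eq. (C1) and Pinsker's inequality, its final populations are within $O(\Lambda^{-1})$ of those of $\gamma'$. For large $d$, the outputs for the two ends of the arc thus lie on opposite sides of the line. Consequently, for some adjacent points $\gamma'$ and $\gamma''$, the segment joining the two outputs meets the line.

Take the direct sum of the two permutations, and a weighted direct sum of the two catalyst states. This is a protocol of dimension at most $d$, and its output is the corresponding mixture. Choose the weights so that the mixture lies on the line, at some value $q$.

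The deficit is affine in $\sigma$ and Lipschitz in the target state. The mixture therefore satisfies

$$0\le\delta(q)\le\mathcal D_{\gamma'}\le\frac{K'+o(1)}{\Lambda^2}.$$

The middle inequality is the nonnegativity of the relative entropy, applied to each TLS.

If the arc is short enough, then $q>q_*/2$ for large $d$. Since $q_*$ is the only positive zero of $\delta$, it follows that $q\to q_*$. Hence $\delta(q)=[|\delta'(q_*)|+o(1)](q_*-q)$, and

$$q_d(r)\ge q_*-\frac{K'+o(1)}{|\delta'(q_*)|\ln^2d}.$$

Letting $K'\to K$ proves Eq. (14).
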